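\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title{Optimal Representatives of Quadratic APN Permutations:\\ A Short Proof for All Odd $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
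\maketitle

\begin{abstract}
Fukui proved that, for odd $n\ge5$, each quadratic almost perfect nonlinear permutation $Q$ of $\F_{2^n}$ has a
linear equivalent $L\circ Q\circ A$ whose reduced polynomial has a zero-free, two-to-one derivative. That proof uses
a cofactor map and the Schwartz--Zippel bound for $n\ge9$, and classifications and computer certificates for
$n=5,7$. We give a short elementary proof that covers all odd $n\ge5$ at once and needs no computer. The input $A$ is
chosen so that one coordinate of $Q\circ A$ is $\Tr(x+x^3+x^9)$ up to a constant. A second-moment estimate then shows
that more than one invertible output $L$ in twenty succeeds. The same estimate determines exactly which inputs admit
a successful output, a question left open by Fukui.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{W}{hether} a permutation polynomial of $F=\F_{2^n}$ lifts to a permutation of the Galois ring
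$\GR(2^k,n)$, $k\ge2$, is decided by its formal derivative, which must have no zero in $F$~\cite[Theorem~2]{RS}.
Linear changes of input and output preserve the almost perfect nonlinear (APN) property, but they alter this
derivative. Fukui~\cite{Fukui} showed that for quadratic APN permutations they can always be used to make it as good
as possible. The proof is long and is computer-assisted in dimensions $5$ and $7$, and its concluding section raises
the following problem.

\begin{quote}
\emph{Is there one argument, free of classifications, that works in all odd dimensions $n\ge5$?}
\end{quote}

This paper gives such an argument. For $f:F\to F$, let $\red(f)$ be the polynomial of degree less than $2^n$ that
induces $f$. Following~\cite{Fukui}, call a quadratic APN permutation $P$ \emph{optimal} if $\red(P)'$ is nowhere zero
on $F$ and takes each of its values on $F$ exactly twice.

\subsection{Main result}

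\begin{mainthm}[Fukui~\cite{Fukui}]
For every odd $n\ge5$ and every quadratic APN permutation $Q$ of $F=\F_{2^n}$, there exist invertible $\F_2$-linear
maps $L,A:F\to F$ for which $P=L\circ Q\circ A$ is optimal. Explicitly, $\red(P)'$ does not vanish on $F$, and for
some $r\ne0$ the equality $\red(P)'(x)=\red(P)'(y)$ holds exactly when $y\in\{x,x+r\}$.
\end{mainthm}

The statement is Fukui's; the contribution here is the proof. The proof also gives the following description of the
usable inputs, which settles the last question in~\cite[Section~X]{Fukui}.

\begin{corollary}\label{cor:inputs}
Let $n$ and $Q$ be as above and fix an invertible $\F_2$-linear $A$. Some $L\circ Q\circ A$ is optimal if and only if
the derivatives of the reduced polynomials of the $n$ Boolean coordinates of $Q\circ A$ have no common zero in $F$.
In that case more than $1/20$ of all invertible $L$ give an optimal map.
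\end{corollary}

\subsection{Method}

\emph{The output at a fixed input} (Section~\ref{sec:output}). Put $g=Q\circ A$. As $L$ varies, $L\circ g$ runs
through the sums $\sum_i\ell_ig_i$, where the $g_i$ are the Boolean coordinates of $g$ and $\ell$ is an ordered basis
of $F$. Choose $\ell$ at random. The derivative of $L\circ g$ is affine; let $z$ be its number of zeros and $u$ the
size of the kernel of its linear part. The quantity
\[u-z-\tfrac23(u-1)(u-2)\]
is positive only for optimal maps. If the $\red(g_i)'$ have no common zero, its mean is at least about
$2-1-\frac23$, and the error is small enough already for $n=5$.

\emph{The choice of the input} (Section~\ref{sec:input}). To exclude a common zero, it is enough to control a single
coordinate. Each coordinate of $Q$ is, up to a constant, linearly equivalent to $\Tr(x+x^3+x^9)$, and the derivative
of this function only takes values of trace one.

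\subsection{Relation to previous work}

R{\o}njom and Sandrib~\cite{RS} conjectured that APN permutations have no permutation lifts. Counterexamples with
reduced polynomials are due to Stone (see~\cite{Fukui}) and to Zhang and Haobo (see~\cite{BS}). Bartoli and
St\u{a}nic\u{a}~\cite{BS} and Fukui~\cite[Appendix~B]{Fukui} construct infinite families inside the Gold classes.
The only earlier proof for all classes that we know is the one in~\cite{Fukui}; Table~\ref{tab:compare} compares it
with ours.

\begin{table}[t]\centering\small
\caption{Ingredients of the two proofs.}\label{tab:compare}
\begin{tabular}{@{}p{0.11\textwidth}>{\raggedright}p{0.46\textwidth}>{\raggedright\arraybackslash}p{0.33\textwidth}@{}}
\toprule
 & Proof in~\cite{Fukui} & Present proof\\
\midrule
Output & maximal rank in spaces of linear maps; a lemma on trace values; three constructions & mean of one quantity
over random bases\\
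Input & linearization; cofactor map and its injectivity; two nonvanishing polynomials; Schwartz--Zippel bound; count
of matrices by rank & normal form of one quadratic Boolean function\\
$n=5,7$ & classifications, $485$ certificates, computed witnesses & no separate treatment\\
\bottomrule
\end{tabular}
\end{table}

Everything used below is proved here from basic linear algebra, but several ingredients are known.
\begin{itemize}
\item The division into an output step and an input step comes from~\cite{Fukui}. So does the use of
Lemmas~\ref{lem:polar} and~\ref{lem:rad} (see Section~III-E there). The latter is the classical almost bent
property~\cite{CCZ}, and the map $c(x)$ in it is the ortho-derivative~\cite{CCP}.
\item Lemma~\ref{lem:one} and identity~\eqref{eq:pencil} are special cases of the MacWilliams identities for the rank
metric~\cite{Delsarte,GY}. For ranks in a pencil of vectors, see also~\cite{SV}.
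\item Lemma~\ref{lem:normal} is a case of Dickson's classification of quadratic forms~\cite{Dickson}. A constant trace
certifies a zero-free derivative also in~\cite[Theorem~2.4]{BS}.
\end{itemize}
What is new is the Bonferroni-type average over outputs (Theorem~\ref{thm:output}). It weakens the requirement on the
input so much that a single coordinate can meet it (Proposition~\ref{prop:input}).

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves two standard lemmas. Section~\ref{sec:output} finds the output.
Section~\ref{sec:input} finds the input and completes the proof.

\section{Definitions and notation}\label{sec:prelim}

Throughout, $n\ge5$ is odd, $q=2^n$, $F=\F_q$, and $\Tr:F\to\F_2$ is the trace, so $\Tr(1)=1$. The group of
invertible $\F_2$-linear maps of $F$ is $\GL(F)$.

\subsection{Derivatives and polar forms}
For $f:F\to F$ we write $f'$ for the function on $F$ induced by the formal derivative $\red(f)'$. The operation
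$f\mapsto f'$ is $F$-linear and kills constants. Put
\[K_f(x)=f'(x)+f'(0),\qquad B_f(x,y)=f(x+y)+f(x)+f(y)+f(0).\]
The map $f$ is \emph{quadratic} if $B_f$ is $\F_2$-bilinear. It is \emph{APN} if $f(x+a)+f(x)=b$ has at most two
solutions $x$ whenever $a\ne0$. For quadratic $f$ this says that $B_f(\cdot,a)$ has kernel $\{0,a\}$. Both properties
are preserved by $f\mapsto L\circ f\circ A$ with $L,A\in\GL(F)$.

A \emph{Boolean} function is a map $\varphi:F\to\F_2\subset F$; its derivative $\varphi'$ takes values in $F$. If
$\varphi$ is quadratic, then $B_\varphi$ is an alternating form, and we write $\rad\varphi$ for its radical.

\begin{lemma}[derivative and radical]\label{lem:polar}
If $\varphi$ is quadratic and Boolean, then $K_\varphi$ is additive and $\ker K_\varphi=\rad\varphi$.
\end{lemma}
\begin{proof}
Fix $y$ and put $p=\red(\varphi)$. The polynomial $p(X+y)+p(X)+p(y)+p(0)$ is the reduced polynomial of
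$B_\varphi(\cdot,y)$, and its coefficient of $X$ is $p'(y)+p'(0)=K_\varphi(y)$. On the other hand,
$B_\varphi(\cdot,y)$ is a linear functional $x\mapsto\Tr(\kappa x)$, whose reduced polynomial
$\sum_{i<n}\kappa^{2^i}X^{2^i}$ has coefficient $\kappa$ at $X$. Hence $B_\varphi(x,y)=\Tr(xK_\varphi(y))$. Both
claims follow because the trace form is nondegenerate.
\end{proof}

\subsection{Coordinates and components}
Fix an $\F_2$-basis $b_1,\dots,b_n$ of $F$. A map $g:F\to F$ can be written as $g=\sum_ib_ig_i$ with Boolean
\emph{coordinates} $g_i$, which are quadratic if $g$ is. For $c\in\F_2^n$ put $g_c=\sum_ic_ig_i$.

\begin{lemma}[radicals of components]\label{lem:rad}
Let $g$ be quadratic and APN.
\begin{enumerate}
\item[(a)] For each $x\ne0$ there is exactly one nonzero $c=c(x)\in\F_2^n$ with $x\in\rad g_c$. The map
$x\mapsto c(x)$ is a bijection $F\setminus\{0\}\to\F_2^n\setminus\{0\}$. In particular, $\rad g_{c(x)}=\{0,x\}$.
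\item[(b)] If $g$ is a permutation, then $g_{c(x)}(x)\ne g_{c(x)}(0)$ for every $x\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The image $H_x$ of $B_g(\cdot,x)$ is a hyperplane, and $x\in\rad g_c$ means that the functional with coefficients
$c$ vanishes on $H_x$. Exactly one nonzero $c$ does so. An alternating form in odd dimension has a nonzero radical,
so $x\mapsto c(x)$ is onto, and therefore bijective.

(b) Otherwise $g(x)+g(0)\in H_x$, say $g(x)+g(0)=B_g(y,x)$. This gives $g(y+x)=g(y)$, which is impossible.
\end{proof}

\begin{definition}[common critical point]\label{def:ccp}
Put $\bd(x)=(g_1'(x),\dots,g_n'(x))\in F^n$. A \emph{common critical point} of $g$ is an $x\in F$ with $\bd(x)=0$.
\end{definition}

For an $\F_2$-linear map $L$, put $\ell=(L(b_1),\dots,L(b_n))$. Then $L\circ g=\sum_i\ell_ig_i$, so
\begin{equation}\label{eq:deriv}
(L\circ g)'(x)=\ell\cdot\bd(x),\qquad K_{L\circ g}(x)=\ell\cdot\bv(x),\qquad\text{where }\bv(x)=\bd(x)+\bd(0).
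\end{equation}
For quadratic $g$, Lemma~\ref{lem:polar} shows that $\bv$ is additive, so $(L\circ g)'$ is affine over $\F_2$. The
maps $L\in\GL(F)$ correspond bijectively to the ordered $\F_2$-bases $\ell$ of $F$.

\section{The output at a fixed input}\label{sec:output}

In this section $\ell$ is a uniformly random ordered $\F_2$-basis of $F$. For $w\in F^n$, let $\rk w$ be the dimension
of the $\F_2$-span of its entries, and put
\[w^\perp=\{c\in\F_2^n:c\cdot w=0\},\qquad\text{so that}\qquad\dim w^\perp=n-\rk w.\]

\subsection{One linear condition on a random basis}
Define $\eps_0=q-1$ and $\eps_k=-\eps_{k-1}/(2^{n-k+1}-1)$ for $1\le k\le n$. Then $\eps_k$ has sign $(-1)^k$ and
$|\eps_k|$ is nonincreasing. Hence
\begin{equation}\label{eq:signs}
\eps_{n-1}>0,\qquad\eps_k\le\eps_2\ \ (k\ge1),\qquad\eps_k\le\eps_4\ \ (k\ge3).
\end{equation}
Since $q\ge32$,
\begin{equation}\label{eq:sizes}
\eps_2=\frac1{q/2-1}\le\frac1{15},\qquad
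q\,\eps_4=\frac{q}{(q/2-1)(q/4-1)(q/8-1)}\le\frac{32}{15\cdot7\cdot3}<\frac2{15}.
\end{equation}

\begin{lemma}[one condition]\label{lem:one}
If $\rk w=k$, then $\Pr[\ell\cdot w=0]=(1+\eps_k)/q$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is clear. The distribution of $\ell$ is invariant under $\GL_n(\F_2)$, so we
may assume that $w=(w_1,\dots,w_k,0,\dots,0)$ with $w_1,\dots,w_k$ linearly independent over $\F_2$. Write the
required probability as $(1+\eps)/q$.

Consider a modified experiment: draw $(\ell_1,\dots,\ell_{k-1})$ uniformly among the linearly independent tuples, and
then draw $\ell_k$ uniformly from all of $F$. The sum $S=\sum_{i\le k}\ell_iw_i$ is uniform on $F$, so
$\Pr[S=0]=1/q$. We compute this probability a second time.
\begin{itemize}
\item For each $a\in\F_2^{k-1}$, the event $\ell_k=\sum_{i<k}a_i\ell_i$ has probability $1/q$, whatever
$\ell_1,\dots,\ell_{k-1}$ are. On this event $S=\sum_{i<k}\ell_i(w_i+a_iw_k)$, and the elements $w_i+a_iw_k$ are
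linearly independent. By induction, $S=0$ has conditional probability $(1+\eps_{k-1})/q$.
\item With the remaining probability $1-2^{k-1}/q$, the tuple $(\ell_1,\dots,\ell_k)$ is uniform among the linearly
independent ones, and $S=0$ has conditional probability $(1+\eps)/q$.
\end{itemize}
Comparing the two computations gives $2^{k-1}\eps_{k-1}+(q-2^{k-1})\eps=0$, that is, $\eps=\eps_k$.
\end{proof}

\subsection{Two linear conditions}
\begin{lemma}[two conditions]\label{lem:two}
Let $v,w\in F^n$ be nonzero vectors with $v^\perp\cap w^\perp=0$ and $v^\perp\ne w^\perp$. Then
\[\Pr[\ell\cdot v=\ell\cdot w=0]\le\frac{1+\eps_2+q\,\eps_4}{q^2}<\frac6{5q^2}.\]
\end{lemma}
\begin{proof}
As $v^\perp\ne w^\perp$, the vectors $v,w$ are not proportional over $F$. Let $T=\{w\}\cup\{v+tw:t\in F\}$. This set
consists of $q+1$ nonzero vectors, any two of which span the $F$-plane $Fv+Fw$. If $\ell\cdot v=\ell\cdot w=0$, then
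$\ell$ is orthogonal to all members of $T$; otherwise it is orthogonal to exactly one. Taking expectations,
\[1+q\Pr[\ell\cdot v=\ell\cdot w=0]=\sum_{h\in T}\Pr[\ell\cdot h=0].\]
By Lemma~\ref{lem:one} this becomes
\begin{equation}\label{eq:pencil}
q^2\Pr[\ell\cdot v=\ell\cdot w=0]=1+\sum_{h\in T}\eps_{\rk h}.
\end{equation}
Distinct $h_1,h_2\in T$ satisfy $h_1^\perp\cap h_2^\perp=v^\perp\cap w^\perp=0$, so $\rk h_1+\rk h_2\ge n\ge5$. Thus
at least $q$ members of $T$ have rank at least $3$, and the remaining member has rank at least $1$.
By~\eqref{eq:signs}, the sum in~\eqref{eq:pencil} is at most $\eps_2+q\,\eps_4$. By~\eqref{eq:sizes}, this is less
than $1/5$.
\end{proof}

\subsection{The averaging theorem}
\begin{theorem}[a random output]\label{thm:output}
Let $g:F\to F$ be quadratic and APN, with no common critical point. For more than $1/20$ of the maps $L\in\GL(F)$,
the function $(L\circ g)'$ has no zero and $K_{L\circ g}$ has a kernel of size two.
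\end{theorem}
\begin{proof}
Take $L\in\GL(F)$ uniformly at random, with corresponding basis $\ell$. Let $u=|\ker K_{L\circ g}|$, and let $z$ be
the number of zeros of $(L\circ g)'$. Call $L$ \emph{good} if $u=2$ and $z=0$, and put
\[Y=u-z-\tfrac23(u-1)(u-2).\]
If $L$ is good, then $Y=2$. In all other cases $Y\le0$:
\begin{itemize}
\item if $u=1$, the affine map $(L\circ g)'$ is bijective, so $z=1$ and $Y=0$;
\item if $u=2$ and $z\ne0$, then $z=2$ and $Y=0$;
\item if $u\ge4$, then $\frac23(u-1)(u-2)\ge2(u-2)\ge u$.
\end{itemize}
Hence $2\Pr[L\text{ is good}]\ge\E Y$. We bound the three terms of $\E Y$ using~\eqref{eq:deriv}.

\emph{Zeros.} By hypothesis $\rk\bd(x)\ge1$ for every $x$. Lemma~\ref{lem:one}, \eqref{eq:signs}
and~\eqref{eq:sizes} give
\[\E z=\sum_{x\in F}\Pr[\ell\cdot\bd(x)=0]\le1+\eps_2\le\tfrac{16}{15}.\]

\emph{Kernel elements.} For $c\in\F_2^n$ we have $c\cdot\bv(x)=K_{g_c}(x)$. By Lemmas~\ref{lem:polar}
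and~\ref{lem:rad}(a),
\begin{equation}\label{eq:perp}
\bv(x)^\perp=\{0,c(x)\}\qquad(x\ne0).
\end{equation}
In particular $\rk\bv(x)=n-1$ for $x\ne0$, and therefore
\[\E u=1+(q-1)\,\frac{1+\eps_{n-1}}q>2-\frac1q\ge\tfrac{63}{32}.\]

\emph{Pairs of kernel elements.} The product $(u-1)(u-2)$ counts the ordered pairs of distinct nonzero $x,y\in F$ with
$\ell\cdot\bv(x)=\ell\cdot\bv(y)=0$. For distinct nonzero $x,y$ we have $c(x)\ne c(y)$, so by~\eqref{eq:perp}
Lemma~\ref{lem:two} applies to $\bv(x)$ and $\bv(y)$. There are fewer than $q^2$ such pairs, whence
\[\E[(u-1)(u-2)]<\tfrac65.\]

Altogether,
\[2\Pr[L\text{ is good}]>\frac{63}{32}-\frac{16}{15}-\frac23\cdot\frac65=\frac{49}{480}>\frac1{10}.\qedhere\]
\end{proof}

\section{The choice of the input and proof of the Main Theorem}\label{sec:input}

Call a quadratic Boolean function $\psi$ \emph{standard} if $\psi(0)=0$ and $\rad\psi=\{0,r\}$ for some $r$ with
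$\psi(r)=1$.

\begin{lemma}[normal form]\label{lem:normal}
If $\psi$ and $\varphi$ are standard, then $\psi\circ A=\varphi$ for some $A\in\GL(F)$.
\end{lemma}
\begin{proof}
Let $\rad\psi=\{0,r\}$. The form $B_\psi$ is nondegenerate on a complement of the radical, so this complement has a
symplectic basis $e_1,\dots,e_{n-1}$. Replacing $e_i$ by $e_i+r$ changes $\psi(e_i)$ and no value of $B_\psi$, so we
can arrange $\psi(e_i)=0$ for all $i<n$. With $e_n=r$ we obtain a basis of $F$ in which
\[\psi\Bigl(\sum_ix_ie_i\Bigr)=x_1x_2+x_3x_4+\dots+x_{n-2}x_{n-1}+x_n.\]
Do the same for $\varphi$, and let $A$ map the basis found for $\varphi$ to the basis found for $\psi$.
\end{proof}

\begin{lemma}[a model coordinate]\label{lem:model}
The quadratic Boolean function $\varphi(x)=\Tr(x+x^3+x^9)$ is standard, and $\varphi'$ has no zero.
\end{lemma}
\begin{proof}
For $0<j<n$, the reduced polynomial of $\Tr(x^{1+2^j})$ is $\sum_{i=0}^{n-1}X^{2^i+2^{(i+j)\bmod n}}$. Only the terms
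$i=0$ and $i=n-j$ have odd exponent, so the derivative is $X^{2^j}+X^{2^{n-j}}$. The derivative of $\Tr(x)$ is $1$.
Let $\sigma$ be the map $x\mapsto x^2$ of $F$ and put $\tau=\sigma+\sigma^{-1}$. Taking $j=1$ and $j=3$, which is
allowed since $n\ge5$, we find
\[\varphi'(x)=1+(\sigma+\sigma^{-1}+\sigma^3+\sigma^{-3})(x)=1+\tau^3(x).\]
Every value of $\tau$ has trace $0$, so $1$ is not a value of $\tau$. Hence $\varphi'$ has no zero.

Since $n$ is odd, $\ker\tau=\{x\in F:x^4=x\}=\{0,1\}$. This kernel meets the image of $\tau$ only in $0$, so
$\ker\tau^3=\{0,1\}$. By Lemma~\ref{lem:polar}, $\rad\varphi=\{0,1\}$. Finally $\varphi(0)=0$ and
$\varphi(1)=\Tr(1)=1$.
\end{proof}

\begin{proposition}[existence of an input]\label{prop:input}
For every quadratic APN permutation $Q$ of $F$ there is $A\in\GL(F)$ such that $Q\circ A$ has no common critical
point.
\end{proposition}
\begin{proof}
Let $Q_1$ be the first coordinate of $Q$. By Lemma~\ref{lem:rad}, applied to the $x$ with $c(x)=(1,0,\dots,0)$, the
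function $\psi=Q_1+Q_1(0)$ is standard. Lemma~\ref{lem:normal} gives $A\in\GL(F)$ with $\psi\circ A=\varphi$, the
function of Lemma~\ref{lem:model}. The first coordinate of $Q\circ A$ is then $\varphi+Q_1(0)$, and its derivative
$\varphi'$ has no zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $A$ from Proposition~\ref{prop:input}, and apply Theorem~\ref{thm:output} to $g=Q\circ A$. We obtain
$L\in\GL(F)$ such that the quadratic APN permutation $P=L\circ Q\circ A$ has a zero-free derivative and
$\ker K_P=\{0,r\}$ with $r\ne0$. Since $P'(x)+P'(y)=K_P(x+y)$, we have $P'(x)=P'(y)$ exactly when $y\in\{x,x+r\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inputs}]
If $x$ is a common critical point of $Q\circ A$, then $(L\circ Q\circ A)'(x)=0$ for every $L$ by~\eqref{eq:deriv}. If
there is no such point, Theorem~\ref{thm:output} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

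The following comments are not needed for the proof.
\begin{itemize}
\item \emph{Galois rings.} The two corollaries in the introduction of~\cite{Fukui} are derived there from the Main
Theorem and~\cite{RS}. They therefore no longer depend on classifications or certificates in dimensions $5$ and $7$.

\item \emph{The proportion of outputs.} Before numerical values are inserted, the proof of Theorem~\ref{thm:output}
gives the lower bound $\frac16-\frac1{2q}-\frac56\eps_2-\frac13q\,\eps_4$, which tends to $1/6$. This is a proportion
of outputs at a fixed input, and differs from the proportion of inputs estimated in~\cite{Fukui}.

\item \emph{Dimension three.} The statement fails for $n=3$~\cite[Section~VII]{Fukui}. In that dimension $x^9=x^2$, so
the function of Lemma~\ref{lem:model} collapses to $\Tr(x^3)$, whose derivative vanishes at $0$.

\item \emph{A check of~\eqref{eq:pencil}.} Let $n=5$ and $g(x)=x^3$, and let $(a_i)$ be the trace-dual basis of
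$(b_i)$. For distinct nonzero $x,y$, the vectors $\bv(x),\bv(y)$ span the same plane as $(a_i)_i$ and
$(\sqrt{a_i})_i$, and this plane contains all values of $\bv$. Its pencil has $2$ members of rank $5$ and $31$ of rank
$4$. Since $\eps_4=-\eps_5=1/315$, the number of invertible $L$ with $(L\circ g)'$ constant is
$|\GL_5(\F_2)|\,(1+29/315)/1024=10664$. This agrees with the computer count in~\cite[Section~III-E]{Fukui}.

\item \emph{Higher degree.} The argument needs the derivative to be affine. It says nothing about APN permutations
that are not quadratic.
\end{itemize}

\end{document}
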